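\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{oss}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\title{New bounds for constant rank spaces over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spaces of matrices whose nonzero elements all have the same rank are the one-weight codes of the rank metric, and finding their largest dimension is a long-standing problem. For $m\times n$ matrices of rank $r$ over $\F_q$, with $m\le n$, Gow proved that the answer is $n$ when $q>r$. Over a fixed field, his theorem covers only finitely many ranks. We prove that the answer is $n$ for every $q\ge 3$ and every $r\le 4n/7$. The same conclusion is reached for every $q$ when $n\ge\lfloor 3r/2\rfloor+\lfloor (r-1)/(q-1)\rfloor$. We also show that a constant rank space whose dimension exceeds the last quantity is equivalent to a systematic one. In this statement the constant $3/2$ is best possible.
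\end{abstract}

\bigskip

\section{Introduction}

A linear rank-metric code is a subspace of $\F_q^{m\times n}$ in which the weight of a matrix is its rank. The theory goes back to Delsarte \cite{Delsarte} and Gabidulin \cite{Gabidulin}; see \cite{Sheekey} for a survey. The codes with a single nonzero weight are known in linear algebra as \emph{constant rank spaces}. Their analogues in the Hamming metric were classified by Bonisoli \cite{Bonisoli}, and one-weight rank-metric codes that are linear over the full extension field were classified by Randrianarisoa \cite{Randrianarisoa}. For codes that are only $\F_q$-linear, even the largest possible dimension is unknown in general.

Over the complex numbers this dimension has been studied through the Chern classes of the associated vector bundles; see \cite{Sylvester,Westwick}. Over a finite field the rank condition only concerns the rational points, and the problem has a different nature.

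For $1\le r\le m\le n$, let $\ell_q(m,n,r)$ be the largest dimension of a subspace of $\F_q^{m\times n}$ whose nonzero elements all have rank $r$. Restrict the maps $u\mapsto au$, $a\in\F_{q^n}$, to an $r$-dimensional $\F_q$-subspace of $\F_{q^n}$, and add $m-r$ zero rows to their matrices. This shows that
\begin{equation}\label{eq:lower}
\ell_q(m,n,r)\ge n.
\end{equation}
The problem is to decide when equality holds. To the best of our knowledge, the general upper bounds in the literature are the following:
\begin{itemize}
\item[(BL)] $\ell_q(m,n,r)\le n$ if $q>r$ and $n\ge 2r-1$, due to Beasley and Laffey \cite{BeasleyLaffey};
\item[(D)] $\ell_q(m,n,r)\le m+n-r$ for every $q$, due to Dumas, Gow, McGuire and Sheekey \cite{DGMS};
\item[(G)] $\ell_q(m,n,r)\le n$ if $q>r$, due to Gow \cite{Gow}.
\end{itemize}
The hypothesis $q>r$ enters through a lemma of Flanders \cite{Flanders}: if $A$ has maximal rank in a space of linear maps, then every map of the space sends the kernel of $A$ into the image of $A$. This lemma is false over small fields. Equality in \eqref{eq:lower} can fail as well, since Beasley \cite{Beasley} and Boston \cite{Boston} found spaces showing that $\ell_2(n,n,n-1)=n+1$ for $n=3,4,5$. For a fixed $q$ and $r\ge q$ one is therefore left with (D), which for square matrices exceeds \eqref{eq:lower} by $n-r$.

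Here we remove the dependence of $q$ on $r$ for more than half of the possible ranks. We prove that $\ell_q(m,n,r)=n$ for all $q\ge3$ and $r\le 4n/7$, and that the range extends to $r\le (2/3-O(1/q))n$ as $q$ grows; see Theorem \ref{thm:main}. For instance, $\ell_3(70,70,40)=70$, whereas (D) gives the upper bound $100$. We do not determine $\ell_q(m,n,r)$ for all parameters, and Remark \ref{rem:open} says what is left out. The last section deals with the equivalence of large constant rank spaces to systematic ones.

Our proof uses the counting and divisibility argument behind (D) and (G). Flanders' lemma is replaced by an approximate version, proved by the polynomial method of Jamison \cite{Jamison} and Brouwer and Schrijver \cite{BrouwerSchrijver}. The character sums, and their positivity, are those of the theory of analytic rank \cite{GowersWolf,Lovett}, where bias is also used to find large zero blocks in a tensor \cite{CohenMoshkovitz}. The new step is a lower bound on the ranks of all the slices of the associated tensor in the other two directions, which we then compare with the Frobenius rank inequality.

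\section{Main Results}

Throughout, $q$ is a prime power, $X=\F_q^m$ and $Y=\F_q^n$. A matrix $A\in\F_q^{m\times n}$ is identified with the bilinear form $A(x,y)=xAy^{T}$ on $X\times Y$. Its left kernel lies in $X$ and its right kernel lies in $Y$. Until Theorem \ref{thm:main} we do not assume $m\le n$, so that the two sides can be exchanged by transposition. Probabilities and expectations refer to independent uniform choices.

\begin{definition}
Let $r\ge1$. A nonzero subspace $\C$ of $\F_q^{m\times n}$ has \textbf{constant rank $r$} if all its nonzero elements have rank $r$. For $x\in X$ and $y\in Y$ we put
$$\C_x:=\{A\in\C: xA=0\},\qquad \C^y:=\{A\in\C: Ay^T=0\}.$$
We say that $\C$ is
\begin{itemize}
\item \textbf{non-degenerate} if $\C_x\ne\C$ and $\C^y\ne\C$ for all nonzero $x$ and $y$;
\item \textbf{doubly dependent} if $\C_x\neq0$ and $\C^y\ne0$ for all $x$ and $y$;
\item \textbf{oversized} if $\dim\C>\max\{m,n\}$.
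\end{itemize}
\end{definition}

The second condition says that $\C$ and its transpose are both locally linearly dependent in the sense of \cite{BresarSemrl}. An oversized space is doubly dependent, because $\C_x$ and $\C^y$ are defined by $n$ and $m$ linear equations, respectively.

\begin{oss}\label{oss:reduction}
Replacing $X$ and $Y$ by their quotients by the common left kernel and the common right kernel makes $\C$ non-degenerate. This changes neither the ranks nor $\dim\C$, and it preserves the properties of being doubly dependent and of being oversized.
\end{oss}

In what follows, $\C$ has constant rank $r$ and dimension $k$, and we write
$$e:=\left\lfloor\frac{r-1}{q-1}\right\rfloor,\qquad \varepsilon:=\frac{q^r-1}{q^k},\qquad [s]:=\frac{q^s-1}{q-1}.$$
Let $\C^*$ be the dual vector space of $\C$, and let $\tau:X\times Y\to\C^*$ be the bilinear map sending $(x,y)$ to the functional $A\mapsto A(x,y)$. We set
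$$f(x):=\dim\tau(x,Y)=k-\dim\C_x,\qquad g(y):=\dim\tau(X,y)=k-\dim\C^y.$$
Finally, $\psi$ is a nontrivial additive character of $\F_q$.

The constant rank condition makes $\tau$ uniformly distributed on its nonzero values.

\begin{prop}\label{prop:uniform}
For every nonzero $\chi\in\C^*$ we have $\Pr[\tau(x,y)=\chi]=q^{-r}\varepsilon$. Moreover,
\begin{equation}\label{eq:mean}
\Pr[\tau(x,y)=0]=\E_x\, q^{-f(x)}=\E_y\, q^{-g(y)}=q^{-r}(1+\varepsilon).
\end{equation}
\end{prop}
\begin{proof}
For any matrix $A$ we have $\E_{x,y}\,\psi(A(x,y))=\Pr[xA=0]=q^{-\rk A}$. By the orthogonality of characters, for every $\chi\in\C^*$,
$$\Pr[\tau(x,y)=\chi]=q^{-k}\sum_{A\in\C}\psi(-\chi(A))\,q^{-\rk A}=q^{-k}(1-q^{-r})+q^{-r-k}\sum_{A\in\C}\psi(-\chi(A)).$$
The first summand is $q^{-r}\varepsilon$. The second is $q^{-r}$ for $\chi=0$ and vanishes otherwise. The two middle expressions in \eqref{eq:mean} come from conditioning on $x$ and on $y$.
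\end{proof}

Next comes the substitute for Flanders' lemma.

\begin{prop}\label{prop:flanders}
If $\C_x\ne0$, then $f(x)\le r+e$.
\end{prop}
\begin{proof}
Take a nonzero $A\in\C_x$, and choose $z_1,\dots,z_r\in X$ such that $z_1A,\dots,z_rA$ is a basis of the row space of $A$. Let $\delta$ be the dimension of $\{xB:B\in\C\}$ modulo this row space. Then $f(x)\le r+\delta$, so it is enough to prove $\delta\le e$. We may assume $\delta\ge1$.

Choose $B_1,\dots,B_\delta\in\C$ such that $z_1A,\dots,z_rA,xB_1,\dots,xB_\delta$ are linearly independent. Let $\pi:\F_q^n\to\F_q^{r+\delta}$ be a linear map sending these vectors to the standard basis. For $t=(t_0,\dots,t_\delta)$ put $B_t:=t_0A+t_1B_1+\dots+t_\delta B_\delta$ and
$$G(t):=\det\big(\pi(z_1B_t),\dots,\pi(z_rB_t),\pi(xB_1),\dots,\pi(xB_\delta)\big).$$
This is a homogeneous polynomial of degree $r$, and $G(t_0,0,\dots,0)=t_0^r$.

Let $t\in\F_q^{\delta+1}$ with $(t_1,\dots,t_\delta)\ne0$. Since $\rk B_t\le r$, there are $\gamma,\gamma_1,\dots,\gamma_r\in\F_q$, not all zero, such that
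$$0=\sum_{i=1}^r\gamma_iz_iB_t+\gamma\, xB_t=\sum_{i=1}^r\gamma_iz_iB_t+\sum_{j=1}^\delta\gamma t_j\,xB_j.$$
The coefficients $\gamma_i$, $\gamma t_j$ are not all zero, so $G(t)=0$.

Let $\rho\in\{1,\dots,q-1\}$ be congruent to $r$ modulo $q-1$. We have shown that $G$ and
$$t_0^{\rho}\prod_{j=1}^{\delta}\big(1-t_j^{q-1}\big)$$
define the same function on $\F_q^{\delta+1}$. The latter polynomial has degree less than $q$ in each variable, hence it is the reduction of $G$ modulo the polynomials $t_j^q-t_j$. Reduction does not increase the degree. Therefore $1+(q-1)\delta\le r$, that is, $\delta\le e$.
\end{proof}

\begin{cor}\label{cor:format}
If $\C$ is doubly dependent, then $f(x),g(y)\le r+e$ for all $x,y$, and $m,n\ge k-e$.
\end{cor}
\begin{proof}
The first claim is Proposition \ref{prop:flanders}, applied to $\C$ and to its transpose. By \eqref{eq:mean},
$$\sum_{x\in X}q^{k-f(x)}=q^{m-r}(q^k+q^r-1).$$
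The right-hand side is not divisible by $q^{m-r+1}$. Hence some $x$ satisfies $k-f(x)\le m-r$, and so $m\ge k-e$. Transposing gives $n\ge k-e$.
\end{proof}

We turn to lower bounds for $f$ and $g$. For a subspace $W$ of $Y$ and $u\in X$, define
$$W_u:=\{y\in W:\tau(u,y)=0\},\qquad f_W(u):=\dim\tau(u,W)=\dim W-\dim W_u,$$
$$\mu(W):=q^r\Pr_{x\in X,\,y\in Y}\big[\,y\in W\text{ and }\tau(x,y)=0\,\big].$$
Then $\mu(Y)=1+\varepsilon$ by \eqref{eq:mean}, and conditioning on $x$ gives
\begin{equation}\label{eq:mu}
\mu(W)=q^{r-\codim W}\,\E_x\,q^{-f_W(x)}.
\end{equation}

\begin{prop}\label{prop:step}
For every subspace $W$ of $Y$ and every $u\in X$,
$$\mu(W)-\mu(W_u)\le [f_W(u)]\,\varepsilon.$$
\end{prop}
\begin{proof}
Let $S$ be the set of pairs $(x,y)\in X\times W$ with $\tau(x,y)=0$ and $\tau(u,y)\neq0$, so that $\mu(W)-\mu(W_u)=q^r\Pr[S]$. Consider the map
$$S\times\F_q^*\longrightarrow X\times Y,\qquad (x,y,\lambda)\longmapsto(x+\lambda u,y).$$
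Since $\tau(x+\lambda u,y)=\lambda\tau(u,y)$ and $\tau(u,y)\ne0$, the image determines $\lambda$, and the map is injective. On its image, $\tau$ takes nonzero values in $\tau(u,W)$. There are $q^{f_W(u)}-1$ such values, and each has probability $q^{-r}\varepsilon$ by Proposition \ref{prop:uniform}. Thus $(q-1)\Pr[S]\le(q^{f_W(u)}-1)q^{-r}\varepsilon$.
\end{proof}

\begin{cor}\label{cor:low}
If $\C$ is non-degenerate and doubly dependent, then $f(x),g(y)\ge k-r-e+1$ for all nonzero $x$ and $y$.
\end{cor}
\begin{proof}
Let $u\in X$ be nonzero and put $s:=f(u)>0$. Conditioning on $y$ and using Corollary \ref{cor:format}, we get
$$\mu(Y)-\mu(Y_u)=q^{r-n}\sum_{y\notin Y_u}q^{-g(y)}\ge q^{-e}(1-q^{-s}).$$
By Proposition \ref{prop:step}, the left-hand side is at most $[s]\varepsilon<q^{s+r-k}(1-q^{-s})$. Hence $s>k-r-e$. The bound for $g$ follows by transposition.
\end{proof}

For two matrices $P,Q$ of the same size we have
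\begin{equation}\label{eq:frob}
\rk\begin{pmatrix}P&Q\end{pmatrix}+\rk\begin{pmatrix}P\\Q\end{pmatrix}\le\rk P+\rk Q+\rk(P+Q).
\end{equation}
This is the Frobenius inequality $\rk(UD)+\rk(DV)\le\rk D+\rk(UDV)$, where $D=\mathrm{diag}(P,Q)$, $U=(I\ \ I)$ and $V=(I\ \ I)^T$. The two ranks on the left of \eqref{eq:frob} are the codimensions of the common left kernel and of the common right kernel of $P$ and $Q$.

\begin{theorem}\label{thm:32}
If $\C$ is doubly dependent, then $k\le\lfloor 3r/2\rfloor+e$.
\end{theorem}
\begin{proof}
By Observation \ref{oss:reduction} we may assume that $\C$ is non-degenerate. Put $h:=k-r-e$. We must show that $2h\le r$, so suppose $h\ge1$.

Fix a nonzero $A\in\C$. Its kernels have dimensions $m-r$ and $n-r$, and both are at least $h$ by Corollary \ref{cor:format}. Choose $h$-dimensional subspaces $K$ of the left kernel and $L$ of the right kernel.

Let $B\in\C$ be random. For a nonzero $x\in K$, Corollary \ref{cor:low} gives $\Pr[xB=0]=q^{-f(x)}\le q^{-h-1}$. So the left kernel of $B$ meets $K$ nontrivially with probability at most $[h]q^{-h-1}<1/2$. The same holds for the right kernel of $B$ and $L$. Hence there is a $B\in\C$ for which neither event occurs.

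The common left kernel of $A$ and $B$ is a subspace of the left kernel of $A$ meeting $K$ trivially. It therefore has codimension at least $r+h$ in $X$. Likewise, the common right kernel has codimension at least $r+h$ in $Y$. As $A$, $B$ and $A+B$ lie in $\C$, inequality \eqref{eq:frob} yields $2(r+h)\le3r$.
\end{proof}

For $q=3$ the bound of Theorem \ref{thm:32} is $2r-1$. To improve it by a constant factor, we first remove the term $e$ from Corollary \ref{cor:low}.

\begin{prop}\label{prop:low2}
Let $q\ge3$, and let $\C$ be non-degenerate and oversized, with $2k\ge3r+e$. Then $f(x),g(y)\ge k-r$ for all nonzero $x$ and $y$.
\end{prop}
\begin{proof}
By transposition it suffices to treat $f$. Suppose that $u\ne0$ and $s_0:=f(u)\le k-r-1$. Corollary \ref{cor:low} and the assumption on $k$ give
\begin{equation}\label{eq:rest}
r-s_0\le 2r+e-k-1\le k-r-1.
\end{equation}
Start with $W=Y_u$, which has codimension $s_0$. As long as there is a $v\in X$ with
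$$0<f_W(v)\le r-\codim W,$$
replace $W$ by $W_v$. From here on, $W$ denotes the final subspace and $s$ its codimension.

Either $s=s_0$ or $s\le r$. By \eqref{eq:rest}, we have $s-s_0\le k-r-1$ in both cases. Apply Proposition \ref{prop:step} at every step, including the passage from $Y$ to $Y_u$, and use $[a]+[b]\le[a+b]$. We obtain
$$\mu(W)\ge1+\varepsilon-[s_0]\varepsilon-[s-s_0]\varepsilon>1-\frac{2}{q(q-1)}\ge\frac23.$$

Let $X_0:=\{x\in X:f_W(x)=0\}$. This is a subspace of $X$, of codimension $b$, say. Since the process has stopped, every $x\notin X_0$ satisfies $f_W(x)\ge r-s+1$. By \eqref{eq:mu},
$$\frac23<\mu(W)\le q^{r-s-b}+\frac1q.$$
As $q\ge3$, this forces $s+b\le r$.

Every element of $\C$ vanishes on $X_0\times W$. Since $s\ge s_0\ge1$, we can pick $y\in Y\setminus W$. If $A\in\C$ also vanishes on $X_0\times\{y\}$, then it vanishes on $X_0\times(W+\langle y\rangle)$. In that case $\rk A\le b+s-1<r$, and so $A=0$. Thus $A\mapsto A(\cdot,y)|_{X_0}$ embeds $\C$ in $X_0^*$. It follows that $k\le m$, which is impossible for an oversized space.
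\end{proof}

In the proof of Theorem \ref{thm:32}, inequality \eqref{eq:frob} was applied to elements of $\C$. The next proof applies it to the slices of $\tau$ indexed by $Y$. These need not have the same rank, so we average over triples $y,z,y+z$ with suitable weights.

\begin{theorem}\label{thm:74}
If $q\ge3$ and $\C$ is oversized, then $4k\le7r+1$.
\end{theorem}
\begin{proof}
We have $e\le\lfloor(r-1)/2\rfloor$. For $r=1,2,3,4$, Theorem \ref{thm:32} gives $k\le1,3,5,7$, respectively, and the claim holds. So suppose that $r\ge5$ and $4k\ge7r+2$. By Observation \ref{oss:reduction} we may take $\C$ non-degenerate.

Corollary \ref{cor:format} gives $m,n\ge k-(r-1)/2$. Hence $m-r$ and $n-r$ are at least $r/4+1$, while $k+m$ and $k+n$ are at least $3r+3/2$. These quantities are integers, so
\begin{equation}\label{eq:sizes}
m,n\ge r+3,\qquad k+m,\ k+n,\ 2k\ \ge3r+2.
\end{equation}
Also $2k\ge3r+e$, and Proposition \ref{prop:low2} shows that
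\begin{equation}\label{eq:max}
q^{-f(x)}\le q^{r-k},\qquad q^{-g(y)}\le q^{r-k}\qquad(x,y\neq0).
\end{equation}
Since $q^{-r}\varepsilon<q^{-k}$ and $k>m,n$, removing the zero vector from \eqref{eq:mean} gives
\begin{equation}\label{eq:punctured}
q^{-m}\sum_{x\ne0}q^{-f(x)}<q^{-r},\qquad q^{-r}-q^{-n}<q^{-n}\sum_{y\ne0}q^{-g(y)}<q^{-r}.
\end{equation}

Define $w(0):=0$ and $w(y):=q^{-g(y)}$ for $y\ne0$. We estimate
$$Z:=\E_{y,z\in Y}\;w(y)\,w(z)\,w(y+z)$$
in two ways.

\medskip
\textbf{Step 1.} \emph{Lower bound.}

For $\xi\in Y^*$ let $\widehat w(\xi):=\E_y\,w(y)\psi(\xi(y))$. The function $y\mapsto q^{-g(y)}$ is the average, over $A\in\C$, of the indicator functions of the right kernels. The indicator function of a subspace has real nonnegative Fourier coefficients. Since $w$ is obtained from $q^{-g}$ by subtracting the indicator function of $\{0\}$, every $\widehat w(\xi)$ is real and $\widehat w(\xi)\ge-q^{-n}$.

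By Parseval's identity, \eqref{eq:max} and \eqref{eq:punctured},
$$\sum_\xi\widehat w(\xi)^2=\E_y\,w(y)^2\le q^{r-k}\,\E_y\, w(y)<q^{-k}.$$
Consequently,
$$Z=\sum_\xi\widehat w(\xi)^3\ge\widehat w(0)^3-q^{-n}\sum_{\xi\ne0}\widehat w(\xi)^2\ge(q^{-r}-q^{-n})^3-q^{-n-k}.$$
Using \eqref{eq:sizes} and $q\ge3$, we find
\begin{equation}\label{eq:Zlow}
q^{3r}Z\ge1-3q^{r-n}-q^{3r-k-n}\ge1-\frac19-\frac19=\frac{21}{27}.
\end{equation}

\medskip
\textbf{Step 2.} \emph{Upper bound.}

For $y\in Y$ let $P_y$ be the matrix of the bilinear form $(x,A)\mapsto A(x,y)$ on $X\times\C$, in fixed bases. It depends linearly on $y$ and has rank $g(y)$. Its right kernel is $\C^y$, and its left kernel is $X^y:=\{x\in X:\tau(x,y)=0\}$. Put
$$\alpha(y,z):=q^{-k}\big(|\C^y\cap\C^z|-1\big),\qquad\beta(y,z):=q^{-m}\big(|X^y\cap X^z|-1\big).$$
Counting by the nonzero elements of $\C$ and of $X$, and using \eqref{eq:max} and \eqref{eq:punctured}, we get
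\begin{equation}\label{eq:ab}
\E\,\alpha=q^{-k}(q^k-1)q^{-2r}<q^{-2r},\qquad \E\,\beta=q^{-m}\sum_{x\ne0}q^{-2f(x)}<q^{-k}.
\end{equation}

Inequality \eqref{eq:frob}, applied to $P_y$ and $P_z$, shows that
$$w(y)w(z)w(y+z)\le q^{-g(y)-g(z)-g(y+z)}\le(q^{-k}+\alpha)(q^{-m}+\beta).$$
By \eqref{eq:max} and $w(0)=0$, the left-hand side is also at most $q^{3(r-k)}$. Since $\min\{\alpha\beta,q^{3(r-k)}\}\le q^{3(r-k)/2}\sqrt{\alpha\beta}$, the two estimates combine into
$$w(y)w(z)w(y+z)\le q^{-k-m}+q^{-k}\beta+q^{-m}\alpha+q^{3(r-k)/2}\sqrt{\alpha\beta}.$$
Take expectations. The Cauchy--Schwarz inequality and \eqref{eq:ab} give $\E\sqrt{\alpha\beta}\le q^{-r-k/2}$. By \eqref{eq:sizes} and $4k\ge7r+2$,
$$q^{3r}Z\le q^{3r-k-m}+q^{3r-2k}+q^{r-m}+q^{(7r-4k)/2}\le\frac19+\frac19+\frac1{27}+\frac13=\frac{16}{27}.$$
This contradicts \eqref{eq:Zlow}.
\end{proof}

Our main theorem now follows.

\begin{theorem}\label{thm:main}
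Let $q$ be a prime power and $1\le r\le m\le n$. Then
$$\ell_q(m,n,r)\le\max\left\{n,\ \left\lfloor\frac{3r}2\right\rfloor+\left\lfloor\frac{r-1}{q-1}\right\rfloor\right\},$$
and for $q\ge3$ also
$$\ell_q(m,n,r)\le\max\left\{n,\ \left\lfloor\frac{7r+1}4\right\rfloor\right\}.$$
In particular, $\ell_q(m,n,r)=n$ in each of the following cases:
\begin{itemize}
\item[(a)] $q\ge3$ and $r\le 4n/7$;
\item[(b)] $q$ is arbitrary and $n\ge\lfloor3r/2\rfloor+\lfloor(r-1)/(q-1)\rfloor$.
\end{itemize}
\end{theorem}
\begin{proof}
A space of constant rank $r$ and dimension greater than $n$ is oversized, hence doubly dependent. The two bounds are then Theorems \ref{thm:32} and \ref{thm:74}. If $7r\le4n$, then $\lfloor(7r+1)/4\rfloor\le n$. So in both cases (a) and (b) we have $\ell_q(m,n,r)\le n$, and \eqref{eq:lower} gives equality.
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether $\ell_q(m,n,r)=n$ for all parameters with $q\ge3$. By Theorem \ref{thm:main} and Corollary \ref{cor:format}, a counterexample must satisfy
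$$n<\min\big\{\lfloor(7r+1)/4\rfloor,\ \lfloor3r/2\rfloor+e,\ m+e\big\}.$$
Our results do not exclude one in this range, which contains the square matrices of corank one with $n>q$.
\end{remark}

\section{Equivalence issue}

Two subspaces $\C$ and $\C'$ of $\F_q^{m\times n}$ are called equivalent if $\C'=P\C Q$ for some $P\in\GL(m,q)$ and $Q\in\GL(n,q)$. We call a space \emph{systematic} if its elements are determined by their first row, or if they are determined by their first column. The spaces used for \eqref{eq:lower} are of this kind. We show that, up to equivalence, so is every large constant rank space.

\begin{theorem}\label{thm:systematic}
Every space of constant rank $r$ over $\F_q$ of dimension greater than $\lfloor3r/2\rfloor+\lfloor(r-1)/(q-1)\rfloor$ is equivalent to a systematic one.
\end{theorem}
\begin{proof}
Let $x$ be the first row of $P\in\GL(m,q)$. The first row of $PAQ$ vanishes if and only if $xA=0$. Hence the elements of $P\C Q$ are determined by their first row exactly when $\C_x=0$. The analogous statement holds for columns. So $\C$ is equivalent to a systematic space if and only if it is not doubly dependent, and Theorem \ref{thm:32} applies.
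\end{proof}

The classical space of $3\times3$ alternating matrices shows, by field reduction, that the constant $3/2$ cannot be lowered.

\begin{prop}\label{prop:cross}
For every $q$ and every even $r$ there is a space of square matrices of order $3r/2$ over $\F_q$ which has constant rank $r$ and dimension $3r/2$, and which is not equivalent to a systematic space.
\end{prop}
\begin{proof}
Let $E:=\F_{q^{r/2}}$. For $a\in E^3$ consider the $\F_q$-bilinear form
$$A_a(x,y):=\Tr_{E/\F_q}\big(\det(a,x,y)\big),\qquad x,y\in E^3.$$
The map $y\mapsto\det(a,x,y)$ is $E$-linear, so its trace vanishes identically only if the map itself does. Thus, for $a\ne0$, the left kernel of $A_a$ is $Ea$, and so is the right kernel. Therefore $A_a$ has rank $r$, and the forms $A_a$ make up a space of dimension $3r/2$. Every nonzero $x$ lies in both kernels of $A_x$, so this space is doubly dependent.
\end{proof}

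\begin{remark}
The threshold in Theorem \ref{thm:systematic} is thus exact when $r$ is even and $q>r$. For even $r$ and arbitrary $q$ it is within $e$ of the best possible one. The spaces of Proposition \ref{prop:cross} have $k=m=n$, so they are not counterexamples to equality in \eqref{eq:lower}. They do show that double dependence alone cannot extend Theorem \ref{thm:main} beyond $r=2n/3$.

Finally, Beasley's binary space \cite{Beasley} has $m=n=3$, $r=2$ and $k=4$. It attains the first bound of Theorem \ref{thm:main}, so the term $e$ cannot be dropped in general. It also violates the second bound, so the hypothesis $q\ge3$ is necessary there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beasley}
L.~B. Beasley.
Spaces of rank-2 matrices over GF(2).
\emph{Electron. J. Linear Algebra}, 5:11--18, 1999.

\bibitem{BeasleyLaffey}
L.~B. Beasley and T.~J. Laffey.
Linear operators on matrices: the invariance of rank-$k$ matrices.
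\emph{Linear Algebra Appl.}, 133:175--184, 1990.

\bibitem{Bonisoli}
A.~Bonisoli.
Every equidistant linear code is a sequence of dual Hamming codes.
\emph{Ars Combin.}, 18:181--186, 1984.

\bibitem{Boston}
N.~Boston.
Spaces of constant rank matrices over GF(2).
\emph{Electron. J. Linear Algebra}, 20:1--5, 2010.

\bibitem{BresarSemrl}
M.~Bre\v{s}ar and P.~\v{S}emrl.
On locally linearly dependent operators and derivations.
\emph{Trans. Amer. Math. Soc.}, 351:1257--1275, 1999.

\bibitem{BrouwerSchrijver}
A.~E. Brouwer and A.~Schrijver.
The blocking number of an affine space.
\emph{J. Combin. Theory Ser. A}, 24:251--253, 1978.

\bibitem{CohenMoshkovitz}
A.~Cohen and G.~Moshkovitz.
Structure vs.\ randomness for bilinear maps.
\emph{Discrete Anal.}, Paper No.~12, 2022.

\bibitem{Delsarte}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

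\bibitem{DGMS}
J.-G. Dumas, R.~Gow, G.~McGuire, and J.~Sheekey.
Subspaces of matrices with special rank properties.
\emph{Linear Algebra Appl.}, 433:191--202, 2010.

\bibitem{Flanders}
H.~Flanders.
On spaces of linear transformations with bounded rank.
\emph{J. London Math. Soc.}, 37:10--16, 1962.

\bibitem{Gabidulin}
E.~M. Gabidulin.
Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission}, 21:1--12, 1985.

\bibitem{Gow}
R.~Gow.
A dimension bound for constant rank subspaces of matrices over a finite field.
arXiv:1501.02721, 2015.

\bibitem{GowersWolf}
W.~T. Gowers and J.~Wolf.
Linear forms and higher-degree uniformity for functions on $\F_p^n$.
\emph{Geom. Funct. Anal.}, 21:36--69, 2011.

\bibitem{Jamison}
R.~E. Jamison.
Covering finite fields with cosets of subspaces.
\emph{J. Combin. Theory Ser. A}, 22:253--266, 1977.

\bibitem{Lovett}
S.~Lovett.
The analytic rank of tensors and its applications.
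\emph{Discrete Anal.}, Paper No.~7, 2019.

\bibitem{Randrianarisoa}
T.~H. Randrianarisoa.
A geometric approach to rank metric codes and a classification of constant weight codes.
\emph{Des. Codes Cryptogr.}, 88:1331--1348, 2020.

\bibitem{Sheekey}
J.~Sheekey.
MRD codes: constructions and connections.
In \emph{Combinatorics and Finite Fields}. De Gruyter, Berlin, 2019.

\bibitem{Sylvester}
J.~Sylvester.
On the dimension of spaces of linear transformations satisfying rank conditions.
\emph{Linear Algebra Appl.}, 78:1--10, 1986.

\bibitem{Westwick}
R.~Westwick.
Spaces of matrices of fixed rank.
\emph{Linear Multilinear Algebra}, 20:171--174, 1987.

\end{thebibliography}

\end{document}
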